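\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{discussion}[thm]{}
\newtheorem*{structure}{Structure of the article}
\numberwithin{equation}{section}

\def\B{\mathcal{B}}
\def\CB{\mathcal{CB}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\s{{\underline s}}
\def\eps{\varepsilon}
\newcommand{\PP}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\SG}[1]{\boldsymbol{\Sigma}^1_{#1}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\id}{id}
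\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[The complexity of Eremenko's conjecture]{The complexity of Eremenko's conjecture\\ and of criniferous entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eremenko's conjecture on escaping sets fails in general, and so does its strong form. We determine how hard it is to describe the functions for which they hold. The transcendental entire functions that satisfy the conjecture form a $\PP2$-complete set, as do those with connected escaping set. In the Eremenko--Lyubich class, the criniferous functions form a complete coanalytic set, whereas the class $\CB$ of maps with Cantor bouquets is Borel. Hence no Borel criterion characterises criniferous maps, and no dendroid is a universal model for their Julia sets. We also find two maps in $\CB$ whose composition violates the strong form of the conjecture.
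\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[I(f):=\{z\in\C: f^n(z)\to\infty\text{ as }n\to\infty\}.\]
Two suggestions of Eremenko \cite{Ere89} have guided its study; see \cite{BR25} for a survey. \emph{Eremenko's conjecture} says that $I(f)$ has no bounded connected component. Its \emph{strong form} says that $I(f)\cup\{\infty\}$ is path-connected. The usual way to prove the strong form for a given map is to find dynamic rays.

\begin{defn}[Criniferous functions \cite{BR20}]
A \emph{ray tail} of $f$ is a curve $\gamma\colon[0,\infty)\to I(f)$ such that every $f^n\circ\gamma$, $n\geq0$, is injective and tends to $\infty$, and such that $f^n\to\infty$ uniformly on $\gamma$. The function $f$ is \emph{criniferous} if every escaping point has an iterate on a ray tail.
\end{defn}

Most of what is known about rays concerns the \emph{Eremenko--Lyubich class} $\B$ of transcendental entire functions whose singular set $S(f)$ is bounded. If $f\in\B$ and $\lambda\neq0$ is small, then $\lambda f$ is of \emph{disjoint type}: it is hyperbolic, with connected Fatou set. Functions of finite order in $\B$, and their compositions, are criniferous \cite{RRRS}; see also \cite{Bar07}. On the other hand, the strong form fails for some maps of disjoint type \cite{RRRS}, and Mart\'i-Pete, Rempe and Waterman \cite{MRW} have disproved the conjecture itself.

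What remains is to say \emph{which} functions have these properties. Pardo-Sim\'on \cite{Par22} proved that all functions in the following class are criniferous.

\begin{defn}[The class $\CB$]
A \emph{Cantor bouquet} is the image of the Julia set $J(e^z/3)$ under a homeomorphism of $\C$. (By \cite{AO93}, this agrees with the usual definition by straight brushes.) A function $f\in\B$ belongs to $\CB$ if $J(\lambda f)$ is a Cantor bouquet for small $\lambda\neq0$.
\end{defn}

Pardo-Sim\'on and Rempe \cite{PR} later found a criniferous map of disjoint type outside $\CB$. One may hope that a weaker geometric condition, or a more flexible topological model, would capture all criniferous maps, and that some similar test would decide Eremenko's conjecture. We show that this is impossible, by finding the exact position of each property in the projective hierarchy.

Let $\E$ be the Polish space of transcendental entire functions, with the topology of locally uniform convergence. Conditions made of countably many inequalities, limits and integrals define Borel subsets of $\E$. Conditions of the form ``there are constants, curves or auxiliary functions that satisfy a Borel condition'' define \emph{analytic} ($\SG1$) sets. Complements of analytic sets are \emph{coanalytic} ($\PP1$), projections of coanalytic sets are $\SG2$, and their complements are $\PP2$. A set in one of these classes is \emph{complete} if every subset of $2^\N$ in that class is its preimage under a Borel map. A complete coanalytic set is not analytic, and a $\PP2$-complete set is not even $\SG2$. Our main result is the following.

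\begin{thm}[Eremenko's conjecture]\label{thm_erem}
The set of $f\in\E$ that satisfy Eremenko's conjecture is $\PP2$-complete, and so is the set of $f\in\E$ for which $I(f)$ is connected. More precisely, both sets are $\PP2$, and for every $\PP2$ set $P\subset2^\N$ there is a Borel map $t\mapsto f_t$ from $2^\N$ to $\E$ such that
\begin{enumerate}[label=(\alph*)]
\item if $t\in P$, then $I(f_t)$ is connected;
\item if $t\notin P$, then some connected component of $I(f_t)$ is a single point.
\end{enumerate}
\end{thm}

At this level, even the meaning of ``the probability that a random entire function satisfies the conjecture'' depends on the axioms of set theory.

\begin{cor}\label{cor_zfc}
Consider the statement that the set of $f\in\E$ satisfying Eremenko's conjecture is measurable for every Borel probability measure on $\E$. If ZFC is consistent, then it neither proves nor refutes this statement.
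\end{cor}

Cantor bouquets and dynamic rays occupy the two levels below.

\begin{thm}[Criniferous functions]\label{thm_crin}
The class $\CB$ is a Borel subset of $\E$. The set of criniferous functions in $\B$ is complete coanalytic, and its completeness is witnessed by a continuous family of functions of disjoint type.
\end{thm}

For maps of disjoint type, being criniferous is equivalent to the strong form of the conjecture \cite{PR}, so that property is not analytic either. The sets $J(g)\cup\{\infty\}$, for $g\in\CB$ of disjoint type, are all homeomorphic. For criniferous maps we obtain the opposite picture.

\begin{cor}[No criterion and no universal model]\label{cor_model}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every analytic set of criniferous functions omits some criniferous function of disjoint type.
\item Let $\mathcal A$ be an analytic family of continua in the Hilbert cube, all of whose subcontinua are path-connected; for example, a countable family of dendroids. Then there is a criniferous function $g$ of disjoint type such that $J(g)\cup\{\infty\}$ embeds in no member of $\mathcal A$.
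\end{enumerate}
\end{cor}

The class $\CB$ is closed under iteration \cite{Par22}, and it contains all compositions of its members of finite order \cite{RRRS,BJR12}. Our construction shows that general compositions can lose their rays.

\begin{thm}[Compositions]\label{thm_comp}
There are $f_0,f_1\in\CB$ of disjoint type such that $f_1\circ f_0$ is of disjoint type and violates the strong form of Eremenko's conjecture. In particular, $f_1\circ f_0$ is not criniferous.
\end{thm}

The proof of Theorem \ref{thm_erem} borrows two ideas from \cite{MRW}: a ladder of strips that carries unbounded sets away from the origin, and horizontal stretching when these sets return. The main new difficulty is (a), which requires control of $f_t$ in the whole plane. We therefore replace approximation theory by a gluing lemma that leaves no region uncontrolled. The proof of Theorem \ref{thm_crin} uses the wiggling tracts, the ordering argument and the Cauchy integrals of \cite{RRRS}, together with the idea from \cite{PR} of a head-start that depends on the address. Here the new point is to place the wiggles on a tree, so that they reinforce each other along its branches and nowhere else. In general topology, $\PP2$-completeness results for connectedness properties are due to Ajtai and Becker \cite[Theorem 37.11]{Kec95} and to Debs and Saint Raymond \cite{DSR20}. We do not determine the complexity of Eremenko's conjecture within $\B$, nor that of being criniferous outside $\B$.

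\begin{structure}
The upper bounds are proved in \S\ref{sec_prelim}, and the gluing lemma in \S\ref{sec_glue}. Theorem \ref{thm_erem} and Corollary \ref{cor_zfc} are proved in \S\ref{sec_erem}. The remaining results are proved in \S\ref{sec_crin}, which is independent of \S\S\ref{sec_glue}--\ref{sec_erem}.
\end{structure}

\subsection*{Basic notation}
We write $\widehat\C$ for the Riemann sphere and $\D_R$ for the open disc of radius $R$ about $0$. The length of a finite word $w$ is $|w|$, and $x|k$ is the prefix of length $k$ of a sequence $x$. The \emph{children} of $w$ are the words $wa$ with one more letter. A \emph{continuum} is a non-empty compact connected set. By \emph{boundary bumping} we mean that a closed connected set which contains $z$ and leaves a closed disc centred at $z$ contains a continuum, within that disc, from $z$ to its boundary. For descriptive set theory we refer to \cite{Kec95}.

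\section{Preliminaries: disjoint type maps and upper bounds}\label{sec_prelim}

\begin{discussion}[Logarithmic coordinates]\label{dis_log}
Suppose that $f\in\E$, $S(f)\subset\overline{\D}_R$ and $f(\overline\D_R)\subset\D_R$. We recall some standard facts; see \cite[\S3]{Rem16} or \cite[\S2]{PR}. The map $f$ is of disjoint type, and
\[I(f)\subset J(f)=\bigcap_{n\geq0}f^{-n}(\C\setminus\overline\D_R).\]
The components of $\{z:|f(e^z)|>R\}$ are called \emph{tracts}. There is a $2\pi i$-periodic map $F$, with $\exp\circ F=f\circ\exp$, that takes each tract conformally onto $\{\Rea z>\log R\}$. For a sequence $\s$ of tracts, called an \emph{address}, let $J_\s$ be the set of points whose $F$-orbit follows $\s$. The non-empty sets $J_\s$ are closed, connected and unbounded, and the sets $\exp(J_\s)$ are the components of $J(f)$. Hence two points lie in the same component of $J(f)$ if and only if they lie in the same component of $f^{-n}(\C\setminus\overline\D_R)$ for every $n$.
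\end{discussion}

If $f\in\B$ and $\lambda f$ is of disjoint type, then $f$ is criniferous if and only if $\lambda f$ is \cite[Appendix A]{Rem09}, and $f\in\CB$ if and only if $J(\lambda f)$ is a Cantor bouquet \cite[\S4]{Par22}. We also use the following results.

\begin{thm}[{\cite[Theorems 1.2 and 1.5, Proposition 2.5]{PR}}]\label{thm_PR}
For $g$ of disjoint type, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $g$ is criniferous;
\item $I(g)\cup\{\infty\}$ is path-connected;
\item $C\cup\{\infty\}$ is an arc with endpoint $\infty$ for every component $C$ of $J(g)$;
\item $C\cup\{\infty\}$ is path-connected for every component $C$ of $J(g)$.
\end{enumerate}
Moreover, $g\in\CB$ if the following holds for every compact set $E$ on which $g^n\to\infty$ uniformly. Each $z\in E$ is the initial point of a ray tail $\gamma_z$, the sets $\gamma_z\cup\{\infty\}$ depend continuously on $z$ in the Hausdorff metric, and $g^n\to\infty$ uniformly on $\bigcup_{z\in E}\gamma_z$.
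\end{thm}

\begin{prop}[Upper bounds]\label{prop_upper}
The two sets in Theorem \ref{thm_erem} are $\PP2$. The classes $\B$ and $\CB$ are Borel, and the set of criniferous functions in $\B$ is coanalytic.
\end{prop}

\begin{proof}
The relation $z\in I(f)$ is Borel. We code open subsets of $\C$ by subsets of a countable base. The set $I(f)$ is disconnected if and only if there are disjoint open sets that contain given points $z,z'\in I(f)$, respectively, and cover $I(f)$. This is a $\SG2$ condition.

Next, we claim that the component $C$ of $I(f)$ through $z$ is bounded if and only if there are a countable ordinal $\delta$ and pairs $(U_\alpha,V_\alpha)_{\alpha<\delta}$ of disjoint open sets such that, with $X_\alpha:=I(f)\setminus\bigcup_{\beta<\alpha}V_\beta$,
\[z\in U_\alpha\ \text{ and }\ X_\alpha\subset U_\alpha\cup V_\alpha\quad(\alpha<\delta),\qquad X_\delta\text{ is bounded}.\]
Given such pairs, $C\subset X_\alpha$ for all $\alpha\leq\delta$ by induction, so $C$ is bounded. Conversely, as long as $X_\alpha$ is disconnected, choose disjoint open sets $U_\alpha\ni z$ and $V_\alpha$ that both meet it and cover it. The sets $X_\alpha$ are closed in $I(f)$ and decrease strictly, so the process stops at a countable ordinal $\delta$, and then $X_\delta=C$. This proves the claim. Being a well-ordering of a subset of $\N$ is a coanalytic condition, and so are the displayed conditions. Hence the counterexamples to Eremenko's conjecture form a $\SG2$ set.

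The set $\B_R:=\{f\in\E:S(f)\subset\overline\D_R\}$ is closed. Indeed, let $f_n\to f$ with $f_n\in\B_R$, let $\Delta$ be an open disc disjoint from $\overline\D_R$, and let $f(z)\in\Delta$. Then $f'(z)\neq0$ by Hurwitz's theorem. By Koebe's theorem, the inverse branches of $f_n$ on $\Delta$ that send $f_n(z)$ to $z$ form a normal family, and any limit is an inverse branch of $f$ on $\Delta$ that sends $f(z)$ to $z$. So $f$ is a covering over $\Delta$. It follows that $\B$ is Borel. For $f\in\B$, let $R\geq1$ be the least integer with $f\in\B_R$, and let $k\geq2$ be the least integer with $|f|<kR$ on $\overline\D_R$. Then $g:=f/k$ satisfies the assumptions of \ref{dis_log}, and $(g,R)$ is a Borel function of $f$.

Repelling periodic points are dense in the Julia set and persist under perturbation. So $\{g:J(g)\cap U\neq\emptyset\}$ is open for every open $U$, and $g\mapsto J(g)\cup\{\infty\}$ is a Borel map to the space of compact subsets of $\widehat\C$. In this space the Cantor bouquets, with $\infty$ added, form one orbit of the Polish group of homeomorphisms of $\widehat\C$ that fix $\infty$. Such orbits are Borel \cite[Theorem 15.14]{Kec95}, so $\CB$ is Borel.

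Finally, let $K\subset\widehat\C$ be compact. By \ref{dis_log}, $K\setminus\{\infty\}$ lies in one component of $J(g)$ if and only if, for all $m$ and $n$, the set $K\cap\overline\D_m$ lies in one component of $g^{-n}(\C\setminus\overline\D_R)$. For fixed $m,n,R$ the latter condition is open in $(g,K)$. The locally connected continua also form a Borel set, since by Sierpi\'nski's theorem they are the continua that are finite unions of continua of diameter at most $1/n$, for every $n$. They are path-connected. So, by Theorem \ref{thm_PR}, $g$ is criniferous if and only if every continuum $K$ for which $K\setminus\{\infty\}$ lies in one component of $J(g)$ is locally connected. This is a coanalytic condition.
\end{proof}

\section{Gluing holomorphic maps along curves}\label{sec_glue}

A \emph{seam} is a curve $\gamma=\beta(\R)$, where $\beta$ is holomorphic and bi-Lipschitz on a horizontal strip around $\R$, and $\beta-\id$ is bounded there. A \emph{graph} is the image, under an invertible $\R$-linear map, of the graph of a continuous function $\R\to\R$. Seams and graphs have two sides. If $p$ is a point of a graph, then each side omits a straight ray starting at $p$.

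The next lemma joins two maps across a seam. In the transition region, every continuum is either stretched or has a point that is sent close to one of two prescribed curves.

\begin{lem}[Gluing lemma]\label{lem_glue}
Let $\gamma$ be a seam, let $d,\eps,\delta>0$, and put $V:=\{z:\dist(z,\gamma)<d\}$. Assign to the two sides of $\gamma$ holomorphic maps $g_+,g_-\colon V\to\C$ such that $g_\pm-\id$ are bounded, $|g_\pm'|$ are bounded away from $0$ and $\infty$, and $g_\pm(\gamma)$ are graphs. Let $E$ be the open $\eps$-neighbourhood of $g_+(\gamma)\cup g_-(\gamma)$. Then there are a closed topological strip $C\subset V$ around $\gamma$, called the \emph{collar}, and a smooth map $F\colon V\to\C$ such that:
\begin{enumerate}[label=(\alph*)]
\item outside $C$, we have $F=g_\pm$ on the respective sides of $\gamma$;
\item $F$ is $2$-quasiregular, and holomorphic outside a closed set $D$ with $\partial C\subset D\subset C$ and $F(D)\subset E$;
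\item\label{item_stretch} if $K\subset C$ is a continuum with $\diam K\geq\delta$ and $F(K)\cap E=\emptyset$, then
\[\diam F(K)\geq2|\Rea z|+30\qquad\text{for all }z\in K.\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the coordinate $\tau$ given by $z=\beta(s\tau)$, $|\Ima\tau|<4$, and regard all maps as functions of $\tau$. Fix $s>0$ so small that this strip corresponds to a subset of $V$, and
\begin{equation}\label{eq_small}
|g_\pm(\tau)-g_\pm(\tau')|<\eps/2\quad\text{whenever }|\tau-\tau'|\leq5.
\end{equation}
We may assume that $g_\pm$ belongs to the side $\pm\Ima\tau>0$. Put
\[C:=\{|\Ima\tau|\leq\pi\},\qquad D:=\{2\pi/3\leq|\Ima\tau|\leq\pi\},\qquad H(\tau):=\exp(N\cosh\tau),\]
where $N$ is large. For $\pm\Ima\tau>-1$, define
\[u_\pm(\tau):=\frac1{2\pi i}\int_{\R\mp i}\frac{g_+(\sigma)-g_-(\sigma)}{H(\sigma)}\,\frac{d\sigma}{\sigma-\tau}.\]
The numerator is bounded, and $|H(\sigma)|\geq\exp(\frac N2\cosh\Rea\sigma)$ for $|\Ima\sigma|\leq1$. So, for large $N$, we have $|u_\pm|,|u_\pm'|\leq1/2$ on $\{\pm\Ima\tau\geq-1/2\}$. By Cauchy's formula, $H(u_+-u_-)=g_+-g_-$ for $|\Ima\tau|<1$. Let $\theta\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-2\pi/3,2\pi/3]$ and to $0$ outside $(-3,3)$. The two formulas
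\[F:=g_\pm+\theta(\Ima\tau)\,H\,(1-u_\pm)\qquad(\pm\Ima\tau\geq-1/2)\]
agree where both apply. We extend $F$ to $V$ by (a). It is holomorphic off $D$. On $D$ we have $|H|\leq\exp(-\frac N2\cosh\Rea\tau)$ and $|H'|\leq N|H|\cosh\Rea\tau$. Hence $F-g_\pm$ and its first derivatives tend to zero uniformly on $D$ as $N\to\infty$. With \eqref{eq_small} and the lower bound for $|g'_\pm|$, this gives (b).

Let $K$ be as in (c), and let $z\in K$ have coordinate $\tau_0$ with real part $x_0$. By boundary bumping, $z$ lies in a continuum $K'\subset K$ whose diameter in the $\tau$-plane is between $\delta'$ and $1/2$, where $\delta'>0$ depends only on $\delta,s,\beta$. By symmetry we may assume that $\Ima\tau\geq-1/2$ on $K'$. Since $K'$ misses $D$, on $K'$ we have
\[W:=F-g_+=H(1-u_+).\]
Put $p:=g_+(x_0)\in g_+(\gamma)$. By \eqref{eq_small}, $|g_+-p|<\eps/2$ on $K'$. So the connected set $p+W(K')$ has distance at least $\eps/2$ from the graph $g_+(\gamma)$. Thus $|W|\geq\eps/2$ on $K'$, and $W(K')$ omits a ray starting at $0$. Consequently the imaginary part of
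\[\log W=N\cosh\tau+\operatorname{Log}(1-u_+)\]
oscillates by at most $2\pi$ on $K'$. The last term has modulus at most $1$.

The entire functions $\tau\mapsto\cosh(x+\tau)/\cosh x$, $x\in\R$, form a relatively compact family with no constant limit. A non-constant entire function is not constant on any non-degenerate continuum. By compactness, there is therefore $c>0$, depending only on $\delta'$, such that $\diam\cosh(K')\geq c\cosh x_0$. Hence $\log|W|$ oscillates by at least $cN\cosh x_0-9$ on $K'$, and
\[\diam F(K)\geq\max_{K'}|W|-\min_{K'}|W|-\eps\geq\frac\eps2\big(e^{cN\cosh x_0-9}-1\big)-\eps.\]
As $|\Rea z|\leq s|x_0|+\sup|\beta-\id|$, this proves (c) for large $N$.
\end{proof}

\section{Connected escaping sets and Eremenko's conjecture}\label{sec_erem}

Fix a $\PP2$ set $P\subset2^\N$. For each $t\in2^\N$ we build a map with a wandering Cantor set of curves, indexed by $x\in3^\N=\{0,1,2\}^\N$. When $t\in P$, each of these curves will contain an escaping point. When $t\notin P$, some will not, and these will isolate an escaping point on another curve.

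\begin{discussion}[Coding the set $P$]\label{dis_code}
There is an analytic set $A'\subset2^\N\times3^\N$ such that $t\in P$ if and only if $(t,x)\in A'$ for all $x$. Let $A$ consist of all pairs $(t,111\ldots)$, and all pairs $(t,1^k0x)$ and $(t,1^k2x)$ with $k\geq0$ and $(t,x)\in A'$. The set $A$ is analytic. Its section $A_t$ equals $3^\N$ if $t\in P$. If $t\notin P$, then $111\ldots\in A_t$ is a limit, from both sides in the lexicographic order, of points outside $A_t$.

The set $A$ is the projection of a closed subset of $2^\N\times3^\N\times((0,1)\setminus\mathbb Q)$. Let $\G$ be the union of all integer translates of this subset in the last coordinate. It is a $G_\delta$ subset of $Z:=2^\N\times3^\N\times\R$. Write $\G=\bigcap_{j\geq1}\G_j$, with decreasing open sets $\G_j$ that contain no point $(t,x,0)$. Give $Z$ the maximum metric, where cylinders of length $k$ have diameter at most $2^{-k}$, and put
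\[\alpha_k:=\sum_{j=1}^k\min\{1,\,k\dist(\,\cdot\,,Z\setminus\G_j)\}\qquad(k\geq0).\]
Then $\alpha_k$ is bounded and $k^2$-Lipschitz, $0\leq\alpha_k\leq\alpha_{k+1}$, and $\alpha_k(t,x,0)=0$. The sequence $(\alpha_k)$ tends to $\infty$ at each point of $\G$ and is bounded at every other point.
\end{discussion}

\begin{lem}[Folds]\label{lem_fold}
Let $a$ be an entire function that is real on $\R$ and bounded on horizontal strips, and let $\kappa>0$. Then $\varphi(\zeta):=\zeta+(1+i\kappa)a(\zeta)$ is bi-Lipschitz on some horizontal strip around $\R$, and maps each horizontal line in this strip to a graph.
\end{lem}

\begin{proof}
The $\R$-linear function $\lambda(z):=\Rea z-\kappa^{-1}\Ima z$ satisfies $\lambda(\varphi(y))=y$ for real $y$. So $|\varphi(y)-\varphi(y')|\geq c|y-y'|$ and $|\varphi'|\geq c$ on $\R$, for some $c>0$. Both $\varphi'$ and $\varphi''$ are bounded on $\{|\Ima\zeta|\leq1\}$. In a thin enough strip, it follows that $|\varphi(\zeta)-\varphi(\zeta')|\geq\frac c2|\zeta-\zeta'|$: use $\varphi''$ for pairs closer than a small fixed distance, and compare with the real parts for all other pairs. Also $\frac{d}{dy}\lambda(\varphi(y+ih))=1+O(h)$ uniformly in $y$, which gives the second claim.
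\end{proof}

\begin{discussion}[Folded strips]\label{dis_strips}
Fix $t\in2^\N$. Number the finite words $w$ in $\{0,1,2\}$ by a bijection $w\mapsto n(w)\in\{1,2,\dots\}$, and put $r_m:=4^{-m-1}$. For $|w|=k$, the function
\[y\mapsto\sgn(y)\,\alpha_k\big((t|k)00\ldots,\,w00\ldots,\,y\big)\]
is bounded and Lipschitz on $\R$. Convolving with a narrow Gaussian, we obtain a function $a_w$ as in Lemma \ref{lem_fold} that differs from it by at most $1$ on $\R$. Choose $\kappa_w>0$ with $\kappa_w\sup_\R|a_w|<r_{n(w)}/4$, and let $\varphi_w$ be the corresponding fold.

By induction on $|w|$, choose closed horizontal strips $S_w$, with central lines $\R+ih_w$ and widths at most $2^{-|w|}$, such that $S_{w0},S_{w1},S_{w2}$ are disjoint and lie in this order in the interior of $S_w$. Put
\[\Phi_w(\zeta):=\varphi_w(\zeta-ih_w)+\tfrac52\,ir_{n(w)}.\]
We take $S_w$ so thin that $\Phi_w$ is bi-Lipschitz on a slightly wider strip, maps horizontal lines of $S_w$ to graphs, and satisfies
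\begin{equation}\label{eq_slot}
2r_{n(w)}\leq\Ima\Phi_w\leq3r_{n(w)}\quad\text{on }S_w,
\end{equation}
as well as $|\Rea\Phi_w(\zeta)-y-a_w(y)|\leq1$ for $\zeta\in S_w$ with real part $y$. Since $k^22^{-k}\leq2$, we obtain
\begin{equation}\label{eq_real}
\big|\,|\Rea\Phi_w(\zeta)|-|y|-\alpha_{|w|}(t,x,y)\big|\leq4
\end{equation}
for such $\zeta$ and every $x$ with prefix $w$. As $\alpha_k$ increases with $k$,
\begin{equation}\label{eq_mono}
|\Rea\Phi_w(\zeta)|\geq|\Rea\Phi_v(\zeta)|-8\quad\text{if $\zeta\in S_w$ and $v$ is a prefix of $w$}.
\end{equation}
For $x\in3^\N$, let $\ell_x$ be the horizontal line $\bigcap_kS_{x|k}$.
\end{discussion}

\begin{discussion}[A piecewise holomorphic map]\label{dis_model}
We define pairwise disjoint closed sets, called \emph{pieces}, and a map $g$ on each:
\begin{align*}
L_m&:=\{|\Ima z-m|\leq r_m\},& g(z)&:=z+i&&(m\geq0),\\
P_{wa}&:=\Phi_w(S_{wa})+in(w),& g(z)&:=\Phi_{wa}\big(\Phi_w^{-1}(z-in(w))\big)&&(a\in\{0,1,2\}).
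\end{align*}
We say that $L_m$ lies on \emph{floor} $m$, and $P_{wa}$ on floor $n(w)$. Each piece is bounded by two seams. The components of the complement of the pieces are called \emph{gaps}. On each gap let $g(z):=z-ic$, where the integer $c\geq1$ is so large that the image lies in $\{\Ima z\leq-1\}$.

By \eqref{eq_slot}, the set $\Phi_w(S_w)$ is carried upwards through $L_0,\dots,L_{n(w)-1}$, staying at distance at least $r_m/4$ from $\partial L_m$. It arrives at $\Phi_w(S_w)+in(w)$, which meets only the pieces $P_{w0},P_{w1},P_{w2}$ and has its boundary in gaps. The lines $g(\partial L_m)=\{\Ima z=m+1\pm4r_{m+1}\}$ also lie in gaps.

Let $\gamma$ be a seam on floor $m$, and let $g_\pm$ be the continuations of $g$ from its two sides. Choose $d_\gamma\leq r_m/10$ so that $g_\pm$ satisfy the assumptions of Lemma \ref{lem_glue} on the $d_\gamma$-neighbourhood $V_\gamma$ of $\gamma$, and so that the sets $V_\gamma$ have disjoint closures. If $\gamma\subset\partial P_{wa}$, we also require that $V_\gamma$ has positive distance from $\Phi_w(\partial S_w)+in(w)$ and from the sets $\Phi_w(S_{wab})+in(w)$, $b\in\{0,1,2\}$.

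The curves $g_\pm(\gamma)$ then reach $\{\Ima z\leq-1\}$ after finitely many steps. These steps are translations, and take place at a positive distance from $\bigcup_{\gamma'}V_{\gamma'}$. So there is $\eps_\gamma>0$ such that all points of the $\eps_\gamma$-neighbourhood $E_\gamma$ of $g_+(\gamma)\cup g_-(\gamma)$ have $g$-orbits that avoid $\bigcup_{\gamma'}V_{\gamma'}$ and tend to $\infty$.

Finally, put $\delta_\gamma:=1$ if $\gamma\subset\partial L_m$. If $\gamma\subset\partial P_{wa}$, choose $\delta_\gamma\in(0,1]$ such that, for every prefix $v$ of $w$, the map $\Phi_w\circ\Phi_v^{-1}$ takes subsets of $\Phi_v(S_w)$ of diameter at least $1$ to sets of diameter at least $\delta_\gamma$.

Apply Lemma \ref{lem_glue} to every seam, with $d_\gamma,\eps_\gamma,\delta_\gamma$. Denote the resulting sets by $C_\gamma$ and $D_\gamma$. We obtain a $2$-quasiregular map $F=F_t\colon\C\to\C$ that equals $g$ outside the collars $C_\gamma$.
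\end{discussion}

Let $I(F)$ be the escaping set of $F$. By construction:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $I(F)$ contains each $E_\gamma$, each $\partial C_\gamma$, and all points of gaps outside the collars. In particular, it contains the lines $\Ima z=m+\frac12$, $m\in\Z$.
\item\label{F2} Every orbit meets $\bigcup_\gamma D_\gamma$ at most once.
\item\label{F3} Let $\zeta\in\ell_x$ have real part $y$. The orbit of $\Phi_\emptyset(\zeta)$ consists of the points $\Phi_{x|k}(\zeta)+ij$, with $k\geq0$ and $0\leq j\leq n(x|k)$. By \eqref{eq_slot} and \eqref{eq_real}, it escapes if and only if $(t,x,y)\in\G$.
\end{enumerate}

\begin{prop}[Straightening]\label{prop_straight}
There is a Borel map $t\mapsto f_t$ from $2^\N$ to $\E$ such that each $f_t$ is conjugate to $F_t$ by a homeomorphism of $\C$.
\end{prop}

\begin{proof}
We use Shishikura's principle of quasiconformal surgery; see \cite{BF14}. Let $\mu_{t,n}$ be the complex dilatation of $F_t^n$. By \ref{F2}, $|\mu_{t,n}|\leq1/3$, and $\mu_{t,n}(z)$ is eventually constant in $n$ for almost every $z$. The limit $\mu_t$ is invariant under $F_t$. Let $\Psi_{t,n}$ and $\Psi_t$ be the quasiconformal maps that fix $0$ and $1$ and have dilatations $\mu_{t,n}$ and $\mu_t$. Then $f_t:=\Psi_t\circ F_t\circ\Psi_t^{-1}$ is entire. It has escaping points and, by \ref{F3} with rational $y$, an unbounded set of non-escaping points. So it is not a polynomial.

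Each choice in \ref{dis_strips} and \ref{dis_model} involves only finitely many of the functions $a_w$. We make these choices so that, on any given disc, $F_t$ depends on only finitely many digits of $t$. The same then holds for $\mu_{t,n}$. Normalised solutions of the Beltrami equation converge locally uniformly when their dilatations are uniformly bounded below $1$ and converge almost everywhere. Hence $t\mapsto\Psi_{t,n}$ is continuous, and $\Psi_{t,n}\to\Psi_t$ for each $t$. So $\Psi_t$, and with it $f_t$, is a Borel function of $t$.
\end{proof}

The next statement is the reason for part \ref{item_stretch} of the gluing lemma.

\begin{prop}\label{prop_meets}
If $t\in P$, then every unbounded closed connected set $\Gamma\subset\C$ meets $I(F)$.
\end{prop}

\begin{proof}
Suppose not, and put $\Gamma_n:=F^n(\Gamma)$. These sets are connected and miss $I(F)$. By \ref{F1}, each $\Gamma_n$ lies in a horizontal strip of height $1$. Moreover, it either lies in a collar, or lies in one piece and meets no collar.

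Each $\Gamma_n$ contains continua of arbitrarily large diameter. For $n=0$ this is boundary bumping. It passes from $n$ to $n+1$ because $g-\id$ is bounded on each piece, and by Lemma \ref{lem_glue}\ref{item_stretch} in a collar.

\smallskip\noindent\emph{Case 1: only finitely many $\Gamma_n$ lie in collars.}
A point that stays forever in the pieces $L_m$, outside the collars, escapes. So, after the last visit to a collar, some $\Gamma_n$ lies in a piece $P_w$. Then $\Gamma_{n+1}=\Phi_w(Y)$, where $Y\subset S_w$ is connected and unbounded. After $n(w)$ further steps we reach $\Phi_w(Y)+in(w)$. This set must lie in a piece, so $Y\subset S_{wa}$ for some $a$. Inductively, $Y\subset\ell_x$ for some $x$ with prefix $w$, and hence $Y$ contains a half-line. Since $t\in P$, the set $\{y:(t,x,y)\in\G\}$ is non-empty, and it is invariant under integer translations. By \ref{F3}, $\Gamma_{n+1}$ contains an escaping point, a contradiction.

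\smallskip\noindent\emph{Case 2: $\Gamma_n$ lies in a collar exactly at the times $n_0<n_1<\cdots$.}
Let $\gamma_j$ be the seam of the collar at time $n_j$. Consider the steps from $\Gamma_{n_j+1}$ to $\Gamma_{n_{j+1}}$. If no piece $P_w$ is visited, their composition is a vertical translation. Otherwise, let $P_{va}$ be the first and $P_w$ the last such piece visited. By \ref{dis_model}, each word visited is a child of the previous one, and $\gamma_{j+1}$ lies on floor $n(w)$, where it bounds some $P_{wb}$. Up to vertical translations, the composition is then $\Phi_w\circ\Phi_v^{-1}$. In both cases, \eqref{eq_mono} and the choice of $\delta_\gamma$ give the following.
\begin{itemize}
\item[$(*)$] During these steps, $|\Rea z|$ never falls more than $8$ below its initial value. A subset of $\Gamma_{n_j+1}$ of diameter at least $1$ is taken to a subset of $\Gamma_{n_{j+1}}$ of diameter at least $\delta_{\gamma_{j+1}}$.
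\end{itemize}

We now find continua $K_j\subset\Gamma_{n_j}$ with $\diam K_j\geq\delta_{\gamma_j}$ and $|\Rea z|\geq j$ on $K_j$. Start with any $K_0$ of large diameter. Given $K_j$, Lemma \ref{lem_glue}\ref{item_stretch} yields $\diam F(K_j)\geq2j+30$. As $F(K_j)$ has height at most $1$, it contains a point with $|\Rea z|\geq j+14$. By boundary bumping, it contains a continuum $K_j'$ with $\diam K'_j\geq1$ on which $|\Rea z|\geq j+13$. Let $K_{j+1}$ be the image of $K_j'$ at time $n_{j+1}$. By $(*)$ it has the required properties, and $|\Rea z|\geq j+1$ on all the intermediate images.

By compactness, some point of $K_0$ has an orbit that passes through every $K_j'$ at the corresponding time. This point escapes, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_erem}]
Both sets are $\PP2$ by Proposition \ref{prop_upper}. Let $f_t$ be given by Proposition \ref{prop_straight}.

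Let $t\in P$, and suppose that $I(f_t)$ is disconnected. Since the plane is unicoherent, some closed connected set $\Gamma\subset\C\setminus I(f_t)$ separates two points of $I(f_t)$; see \cite[Lemma 3.1]{Rem11}. By Proposition \ref{prop_meets}, $\Gamma$ is bounded. So it separates one of these points from $\infty$. This is impossible, because $I(f)\cup\{\infty\}$ is connected for every $f\in\E$ by a theorem of Rippon and Stallard \cite[Theorem 4.1]{RS11}. We have proved (a).

Let $t\notin P$ and $x^*:=111\ldots$. By \ref{dis_code} and \ref{F3}, the curve $\Phi_\emptyset(\ell_{x^*})$ contains a point $z\in I(F)$, and there are lines $\ell_x$, converging to $\ell_{x^*}$ from above and from below, for which $\Phi_\emptyset(\ell_x)$ misses $I(F)$. The image of the open strip between two such lines is an open set bounded by the two curves. Hence the component of $I(F)$ through $z$ lies in $\Phi_\emptyset(\ell_{x^*})$. By \ref{F3}, no point of this curve with rational $y$ escapes, so the component is $\{z\}$. This proves (b).

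Since $I(f)$ is always unbounded, (a) and (b) show that $P$ is the preimage of either of the two sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_zfc}]
Borel preimages of universally measurable sets are universally measurable. So, by Theorem \ref{thm_erem}, the statement is equivalent to the universal measurability of all $\PP2$ sets. This fails in G\"odel's constructible universe, and holds under Martin's axiom with the negation of the continuum hypothesis; see \cite[Chapters 25 and 26]{Jec03}.
\end{proof}

\section{Criniferous functions and the class $\CB$}\label{sec_crin}

In this section, words are taken in $\{0,1\}$. We list them as $u_1=\emptyset,u_2,\dots$ in order of increasing length; ``earlier'' and ``later'' refer to this list. Fix a set $M$ of words, which we call \emph{marked}. We build one tract for each word, with a wiggle if the word is marked.

\begin{discussion}[Tubes]\label{dis_tubes}
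Let $u=u_n$, and suppose that numbers $X_u\geq100$ and $Y_u\geq X_u+100$ are given. Put $h_u:=2^{-n}h$, where $h<1/100$ is an absolute constant to be fixed below. Let $\sigma_u\colon[0,\infty)\to\C$ be the following curve, parametrised by arc length. It starts at $X_u+i(2^{-n}+2h_u)$ and moves horizontally to the right. If $u\notin M$, it does so forever. If $u\in M$, it turns back at real part $Y_u$, runs left to real part $X_u$, turns again, and then runs to the right forever. Both turns go upwards, along semicircles of radius $2h_u$. Let $L_u$ be the last time at which $\Rea\sigma_u=Y_u$. Define
\[U_u:=\{\sigma_u(\ell)+ir\sigma_u'(\ell):\ \ell>0,\ |r|<h_u\},\]
and write $\ell(z)$ for the parameter $\ell$ of $z\in U_u$. These tubes have disjoint closures in $\{\Rea z>99,\ 0<\Ima z<1\}$, and $|z-w|\leq|\ell(z)-\ell(w)|+1$ in each of them.

Let $\psi_u\colon U_u\to\C\setminus(-\infty,0]$ be the conformal map that sends $\sigma_u(0)$ to $0$ and $\infty$ to $\infty$, with $|\psi_u(\sigma_u(1))|=1$. Put $Q_u:=|\psi_u(\sigma_u(L_u))|$.
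\end{discussion}

\begin{lem}\label{lem_tube}
If $h$ is small enough, then for all $z,w\in U_u$ and integers $k\geq1$,
\[|\psi_u(z)|\leq100^k|\psi_u(w)|\quad\Longrightarrow\quad\ell(z)\leq\ell(w)+k.\]
In particular, $Q_u>100$ and $\ell(z)\leq2+\log(1+|\psi_u(z)|)$.
\end{lem}

\begin{proof}
Since $|\psi_u|$ takes all positive values, it suffices to treat $k=1$. The parametrisation of $U_u$ by $\ell+ir$ is $2$-quasiconformal, and $\sinh(\pi(\ell+ir)/2h_u)$ maps the parameter half-strip conformally onto the right half-plane. In this coordinate, $\sqrt{\psi_u}$ is a $2$-quasiconformal self-map $q$ of the half-plane that fixes $0$ and $\infty$. By reflection and quasisymmetry, there is an absolute constant $K$ such that $|q(a)|\leq10|q(b)|$ implies $|a|\leq K|b|$. Now $\sinh x\leq|\sinh(x+iy)|\leq\cosh x$ for $x\geq0$. Hence $\ell(z)-\ell(w)\leq(2h_u/\pi)\log(2K+1)$, which is at most $1$ for small $h$.
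\end{proof}

\begin{discussion}[Choice of constants]\label{dis_const}
Put $X_\emptyset:=100$ and $Y_\emptyset:=200$. Once the tube of $u=u_n$ is defined, we choose a large number $A_u$ and set
\[G_u:=A_u(\psi_u-1),\qquad B_u:=A_uQ_u,\qquad X_{ua}:=A_u,\quad Y_{ua}:=B_u\quad(a=0,1).\]
Fix a smooth function $\chi\colon\C\to[0,1]$ with bounded gradient, equal to $1$ where $\Rea\zeta\geq-\frac14-|\Ima\zeta|$ and to $0$ where $\Rea\zeta\leq-\frac12-|\Ima\zeta|$. Define a smooth function $e_u$ on $\C$ by
\[e_u(e^z):=\chi(\psi_u(z)-1)\exp G_u(z)\quad(z\in U_u),\qquad e_u:=0\quad\text{off }\exp(U_u).\]
Let $c_u$ be the Cauchy transform of $\bar\partial e_u$, so that $e_u-c_u$ is entire. We require that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $A_u\geq100$, and $A_u\geq2B_v$ for all earlier words $v$;
\item\label{A2} if $v$ is earlier than $u$, $z\in U_v$ and $|G_v(z)|\geq A_u/2$, then $\Rea z\geq Q_u$;
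\item\label{A3} $|c_u|\leq2^{-n}$ on $\C$.
\end{enumerate}
The first two conditions hold for large $A_u$, since $Q_u$ does not depend on $A_u$. So does the third. Indeed, write $\zeta=\psi_u(z)-1$. On the support of $\nabla\chi$ we have $\Rea\zeta\leq-(1+|\zeta|)/8$. There, both $|\psi_u'(z)|$ and $|e^z|$ grow at most polynomially in $|\zeta|$, by Koebe's distortion theorem and Lemma \ref{lem_tube}. Hence $\sup_w|w|^3|\bar\partial e_u(w)|\to0$ as $A_u\to\infty$. As $e_u$ vanishes on the unit disc, $\sup|c_u|\to0$.
\end{discussion}

\begin{discussion}[The entire functions]\label{dis_entire}
By \ref{A1}, $X_{u_n}\to\infty$, uniformly in $M$. So, for a non-empty set $\U$ of words,
\[f=f_{M,\U}:=\sum_{u\in\U}(e_u-c_u)\]
is entire. When $\U$ consists of all words, we write $f_M$. We make each choice above depend only on the words treated so far. Then $M\mapsto f_M$ is continuous for the product topology on sets of words.

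By \ref{A3}, $|f-\sum_{u\in\U}e_u|\leq1$. For $u\in\U$ and $\Rea G_u(z)>3$ we can therefore write
\[f(e^z)=\exp F(z),\qquad F=G_u+\eta_u\circ G_u,\]
where $\eta_u$ is holomorphic and $|\eta_u|\leq1/10$ on $\{\Rea\zeta>3\}$. On $\{\Rea\zeta>4\}$ we have $|\eta_u'|\leq1/10$, so $\id+\eta_u$ is injective there. By Rouch\'e's theorem its image contains $\{\Rea\zeta\geq5\}$. Thus $F$ maps a domain $T_u\subset\{z\in U_u:\Rea G_u(z)>4\}$ conformally onto $\{\Rea\zeta>5\}$, and $|f|\leq e^5$ outside $\bigcup_{u\in\U}\exp(T_u)$. Also $|f|\leq1$ on $\D_{e^{99}}$. Hence we are in the setting of \ref{dis_log} with $R=e^5$, and the tracts are the sets $T_u+2\pi ik$. We say that they have \emph{word} $u$.

By Koebe's theorem, the inverse branches of $F$ have derivative at most $1/2$ on $\{\Rea\zeta\geq99\}$. So
\begin{equation}\label{eq_expand}
|F(z)-F(w)|\geq2|z-w|
\end{equation}
if $z,w$ lie in one tract and their images lie in tracts. On $T_u$ we have $\Rea G_u>0$ and $|F-G_u|\leq1/10$, and hence
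\begin{equation}\label{eq_compare}
\tfrac12\max\{A_u,|F|\}\leq A_u|\psi_u|\leq3\max\{A_u,|F|\}.
\end{equation}
Lemma \ref{lem_tube} now gives, for $z,w\in T_u$,
\begin{equation}\label{eq_ell}
\begin{aligned}
|F(z)|\leq10|F(w)|&\ \Rightarrow\ \ell(z)\leq\ell(w)+1,&\qquad|F(z)|\leq10A_u&\ \Rightarrow\ \ell(z)\leq2,\\
|F(z)|\leq10B_u&\ \Rightarrow\ \ell(z)\leq L_u+1,&|F(z)|\geq B_u/10&\ \Rightarrow\ \ell(z)\geq L_u-1.
\end{aligned}
\end{equation}
\end{discussion}

We first show that wiggles along a branch of the tree destroy curves. The counting of crossings follows \cite[\S6]{RRRS}.

\begin{prop}\label{prop_nocurve}
Suppose that $x\in2^\N$ has infinitely many marked prefixes. For each $n$, let $F_n\colon T_n\to\{\Rea\zeta>5\}$ be the map of \ref{dis_entire} for the word $x|n$ and any set $\U$ containing it. Then there are points $z_n\in T_n$ with $F_n(z_n)=z_{n+1}$ and $\Rea z_n\to\infty$, such that there are no curves $c_n\colon[0,1)\to T_n$ from $z_n$ to $\infty$ with $F_n\circ c_n=c_{n+1}$ for all $n$.
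\end{prop}

\begin{proof}
Write $X_n,Y_n,L_n$ for the constants of $x|n$. Let $R_n:=\{|\Rea z-X_n|\leq5,\ 0\leq\Ima z\leq1\}$. By \eqref{eq_ell}, $F_n^{-1}(R_{n+1})\subset R_n$. So there is an orbit with $z_n\in R_n\cap T_n$ for all $n$.

Suppose that the curves $c_n$ exist. Call an interval in $[0,1)$ an \emph{$n$-crossing} if $\Rea c_n$ takes the values $X_n+5$ and $Y_n-5$ at its endpoints, in either order. For every $n$ there is an $n$-crossing. By \eqref{eq_ell}, $\ell\circ c_n$ is at most $2$ at one end of any $(n+1)$-crossing, and at least $L_n-1$ at the other. So every $(n+1)$-crossing contains an $n$-crossing. If $x|n$ is marked, it contains three with disjoint interiors. Hence there are arbitrarily many $0$-crossings with disjoint interiors. This contradicts the uniform continuity of $c_0$ in the spherical metric.
\end{proof}

To show that nothing else destroys curves, we follow pairs of points. Let $W_u:=[X_u-5,Y_u+5]$ be the \emph{window} of $u$. Call two positive numbers \emph{comparable} if their ratio lies in $[1/3,3]$.

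\begin{lem}[Pairs of points]\label{lem_pairs}
Let $z,w$ lie in one tract, with word $u$, and let $F(z),F(w)$ lie in one tract, with word $v$.
\begin{enumerate}[label=(\alph*)]
\item If $\Rea w\geq\Rea z+3$ and $\Rea F(w)\leq\Rea F(z)$, then $u\in M$ and $\Rea z,\Rea w\in W_u$.
\item If $\Rea F(z)$ and $\Rea F(w)$ are comparable, then $|z-w|\leq2$.
\item If $\Rea F(z),\Rea F(w)\in W_v$, then either $\Rea z$ and $\Rea w$ are comparable, or $v$ is a child of $u$ and $\Rea z,\Rea w\in W_u$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $z,w\in T_u$. Note that $|\Ima F(z)-\Ima F(w)|<1$.

(a) We have $|F(w)|\leq|F(z)|+1$, so $\ell(w)\leq\ell(z)+1$ by \eqref{eq_ell}. If $u\notin M$, or if $\Rea w>Y_u+5$, then both points lie on the final straight part of the tube. This gives $\Rea w-\Rea z=\ell(w)-\ell(z)\leq1$, a contradiction.

(b) The numbers $|F(z)|$ and $|F(w)|$ differ by a factor of at most $10$. By \eqref{eq_ell}, $|\ell(z)-\ell(w)|\leq1$.

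(c) Since real parts in tracts exceed $99$, they are comparable whenever $|z-w|\leq3$. If $v=\emptyset$, then (b) applies. Otherwise $v$ is a child of some $p$, and $W_v=[A_p-5,B_p+5]$. If $|\Ima F(z)|\geq B_p$, then $|F(z)|$ and $|F(w)|$ again differ by a factor of at most $10$, and $|z-w|\leq2$. So assume that $|\Ima F(z)|<B_p$. Then
\[A_p-5\leq|F(z)|,|F(w)|\leq3B_p.\]
If $u=p$, then $\ell(z),\ell(w)\leq L_u+1$ by \eqref{eq_ell}, which gives the second alternative. If $u$ is later than $p$, then $\ell(z),\ell(w)\leq2$ by \ref{A1} and \eqref{eq_ell}, so $|z-w|\leq3$. If $u$ is earlier than $p$, then by \eqref{eq_compare} the numbers $|\psi_u(z)|$ and $|\psi_u(w)|$ differ by a factor of at most $24Q_p$. Lemma \ref{lem_tube} gives $|z-w|\leq Q_p$, while $\Rea z,\Rea w\geq Q_p$ by \ref{A2}. So the real parts are comparable.
\end{proof}

Let $\s$ be an address with words $u^0,u^1,\dots$. We call $j$ a \emph{break} of $\s$ if $u^{j+1}$ is not a child of $u^j$. For $z\in J_\s$, write $z_n:=F^n(z)$.

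\begin{prop}[Ordering the components]\label{prop_arc}
Let $z,w\in J_\s$ and $|z_N-w_N|>5$. If $n\geq N$ and the sign of $\Rea w_n-\Rea z_n$ differs from that of $\Rea w_{n+1}-\Rea z_{n+1}$, then $u^n\in M$, and there is no break $j$ with $N<j<n$.

Suppose that $J_\s\neq\emptyset$, and that $\s$ has infinitely many breaks or that $u^n\in M$ for only finitely many $n$. Then $J_\s\cup\{\infty\}$ is an arc, ordered by
\[z\prec w\ :\Longleftrightarrow\ \Rea z_n<\Rea w_n\text{ for all large }n,\]
with $\infty$ as its largest point.
\end{prop}

\begin{proof}
By \eqref{eq_expand}, $|z_k-w_k|>5$ and hence $|\Rea z_k-\Rea w_k|>3$ for all $k\geq N$. By Lemma \ref{lem_pairs}(b), $\Rea z_k$ and $\Rea w_k$ are not comparable for any $k>N$. If the sign changes at $n$, then Lemma \ref{lem_pairs}(a) shows that $u^n\in M$ and that both real parts at time $n$ lie in $W_{u^n}$. Apply Lemma \ref{lem_pairs}(c) at the times $j=n-1,\dots,N+1$ in turn. The second alternative holds each time, so none of these times is a break.

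Under the additional assumption, for each $N$ there is thus $N'\geq N$, depending only on $N$ and $\s$, such that the sign is constant from time $N'$ on whenever $|z_N-w_N|>5$. By \eqref{eq_expand}, distinct points satisfy this inequality for some $N$. So $\prec$ is a total order on $J_\s$, and $z\prec w$ if and only if
\begin{equation}\label{eq_open}
|z_N-w_N|>5\quad\text{and}\quad\Rea z_{N'}<\Rea w_{N'}\qquad\text{for some }N.
\end{equation}
This is an open condition. For fixed $z$, it holds with $N=0$ for all sufficiently large $w\in J_\s$, again by \eqref{eq_expand}. Hence the order topology on $J_\s\cup\{\infty\}$ is coarser than the given compact topology, and being Hausdorff it coincides with it. A non-degenerate metric continuum with an order topology is an arc; compare \cite[\S4]{RRRS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crin}]
The upper bounds are in Proposition \ref{prop_upper}. Let $\mathcal W$ be the family of sets $M$ such that every $x\in2^\N$ has only finitely many prefixes in $M$. A tree $T$ on $\N$ is well-founded if and only if
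\[\{0^{s_1}10^{s_2}1\cdots0^{s_k}1:(s_1,\dots,s_k)\in T\}\in\mathcal W.\]
The well-founded trees form a complete coanalytic set \cite[\S27.A]{Kec95}. As $M\mapsto f_M$ is continuous, it remains to show that $f_M$ is criniferous if and only if $M\in\mathcal W$.

Let $M\in\mathcal W$. If an address has only finitely many breaks, then its words are eventually consecutive prefixes of one sequence $x$, so only finitely many are marked. Thus Proposition \ref{prop_arc} applies to every non-empty $J_\s$. By \ref{dis_log} and Theorem \ref{thm_PR}, $f_M$ is criniferous.

Let $M\notin\mathcal W$, and take $z_0$ from Proposition \ref{prop_nocurve}. Then $e^{z_0}\in I(f_M)$. A curve in $I(f_M)$ from this point to $\infty$ would lift to a curve $c_0$ starting at $z_0$. By connectedness its iterates would lie in the tracts $T_n$, and by \eqref{eq_expand} they would tend to $\infty$. So there is no such curve, and $f_M$ is not criniferous by Theorem \ref{thm_PR}.
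\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_model}]
The set $\mathcal W$ is not analytic. In (a), the set of $M$ for which $f_M$ belongs to the given set is an analytic subset of $\mathcal W$, and hence a proper subset.

In (b), consider the set of $M$ for which the continuum $J(f_M)\cup\{\infty\}$ embeds in a member of $\mathcal A$. It is analytic, since the Julia set is a Borel function of $M$ and embeddability is an analytic relation between compact metric spaces. For such $M$, the subcontinuum $C\cup\{\infty\}$ is path-connected for every component $C$ of $J(f_M)$. By Theorem \ref{thm_PR}, $M\in\mathcal W$. Again we have a proper subset of $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
Mark all words. Let $f_0$ and $f_1$ be the functions $f_{M,\U}$ for which $\U$ consists of the words of even and of odd length, respectively. Both have their singular values in $\overline\D_{e^5}$ and map $\D_{e^{99}}$ into $\overline\D_1$. The same is then true of $g:=f_1\circ f_0$, so $g$ is of disjoint type. For a point of $I(g)$, the orbit obtained by applying $f_0$ and $f_1$ alternately never leaves the exponential images of the tracts. Apply Proposition \ref{prop_nocurve} to any $x$, taking $F_n$ from $f_0$ for even $n$ and from $f_1$ for odd $n$. As in the proof of Theorem \ref{thm_crin}, $e^{z_0}\in I(g)$ cannot be joined to $\infty$ in $I(g)$.

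We show that $f_i\in\CB$ by checking the criterion in Theorem \ref{thm_PR}. For $f_i$, every time is a break of every address. So Proposition \ref{prop_arc} applies, and \eqref{eq_open} holds with $N'=N+2$ for all addresses. For $z\in J_\s$, let $\gamma_z:=\{w\in J_\s:w\succeq z\}$. Then $F(\gamma_z)=\gamma_{F(z)}$.

Let $z^k\to z$ in $\bigcup_\s J_\s$. Any Hausdorff limit of the arcs $\gamma_{z^k}\cup\{\infty\}$ is a continuum that contains $z$ and $\infty$, and its finite points have the same address as $z$. None of them precedes $z$, because \eqref{eq_open} is an open condition that does not involve the address. So the limit is $\gamma_z\cup\{\infty\}$, and these arcs depend continuously on $z$.

Finally, fix $R>0$, and let $z,w\in J_\s$ with $\Rea w\leq R$. If $\Rea z$ is large enough in terms of $R$, then $|z-w|>5$, the two real parts are not comparable, and no window contains both of them. By Lemma \ref{lem_pairs}(a), the sign of $\Rea w_n-\Rea z_n$ does not change at $n=0$. By (a) and (c) of that lemma, it does not change at $n=1$. By Proposition \ref{prop_arc}, it does not change later. Hence $w\prec z$. In other words, $\inf_{\gamma_z}\Rea w\to\infty$ as $\Rea z\to\infty$. So $\exp(\gamma_z)$ is a ray tail when $e^z$ escapes, and these ray tails escape uniformly when their initial points do. Thus $f_i\in\CB$.
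\end{proof}

\end{document}
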